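\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\E}{{\bf E}}
\newcommand{\Pb}{{\bf P}}
\newcommand{\G}{{\bf G}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{Limit laws for hierarchical resistor networks with arbitrary bond distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the limit laws of the conductivity of random resistor networks on hierarchical lattices. Above the percolation threshold we prove the central limit theorem for every non-constant bond distribution, with no boundedness or moment assumption. At the threshold we find all the limit laws and the exact domain of attraction of each. There is one universal law and a family of stable-like laws, and a moment of order $\beta<1$ takes the place of the variance. Below the threshold we prove a conditional central limit theorem.
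\end{abstract}

\section{Introduction}

Let $\G$ be a finite connected graph with $k$ bonds and two surface sites. A \emph{path} will mean a self-avoiding path between the surface sites. We assume that there are two bond-disjoint paths and that the length $L$ of a shortest path is at least $2$. The hierarchical lattice ${\bf H}_0$ is one bond, and ${\bf H}_{n+1}$ is obtained by putting a copy of ${\bf H}_n$ in place of each bond of $\G$.

Give the bonds of ${\bf H}_n$ IID conductances distributed as a $[0,\infty)$-valued random variable $x_0$, and let $\widehat x_n$ be the conductance between the surface sites. If $h(u_1,\dots,u_k)$ is the conductance of $\G$ and $f=h/h(1,\dots,1)$, then $x_n=h(1,\dots,1)^{-n}\widehat x_n$ is a hierarchical sequence:
$$
x_{n+1}\eqd f(x_{n,1},\dots,x_{n,k}),
$$
where the $x_{n,i}$ are independent copies of $x_n$. Put
$$
\alpha_i=\frac{\partial f}{\partial u_i}(1,\dots,1),\qquad \lambda=\Big(\sum_i\alpha_i^2\Big)^{1/2}.
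$$
The number $\alpha_i$ is the fraction of the energy dissipated in bond $i$ when all conductances are equal. Hence $\sum_i\alpha_i=1$, each $\alpha_i<1$, and $\lambda<1$.

Call a bond open if its conductance is positive. Let $p=\Pb[x_0>0]$, and let $g(p)$ be the probability that $\G$ has an open path. The polynomial $g$ has exactly one fixed point $p_c$ in $(0,1)$, and
$$
m=g'(p_c)>1
$$
(see \cite{MS} and \cite[Theorem 3.1]{ABMT}). Since $g(p)=O(p^2)$ and $1-g(p)=O((1-p)^2)$, the iterates $g^n(p)$ tend doubly exponentially fast to $0$ for $p<p_c$ and to $1$ for $p>p_c$.

Laws of large numbers for hierarchical sequences are proved in \cite{Shn,W,LR,J}. Wehr and Woo \cite{WW} proved that $x_n$ is asymptotically normal when $p>p_c$ and $x_0$ is bounded and non-constant. Goldstein \cite{Gol} obtained rates of convergence, also for bounded $x_0$. Our first theorem, proved in section 3, removes the boundedness.

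\begin{theorem}
Let $p>p_c$ and let $x_0$ be non-constant. There are $\bar x>0$ and $\sigma>0$ such that $(x_n-\bar x)/(\sigma\lambda^n)$ converges in distribution to a unit normal variable.
\end{theorem}
Remark: If $\Pb[x_0>t]\sim1/\ln t$, then every $x_n$ has infinite mean. Theorem 1 still applies.

\medskip
Our main results concern the critical point, where non-Gaussian behavior was predicted in \cite{WW}. Let $R_n$ have the law of the resistance $1/\widehat x_n$ conditioned to be finite, and write $r=R_0$. For $p=p_c$ the conditioning event has probability $p_c$ for all $n$, so limit theorems for $R_n$ and for $\widehat x_n$ are equivalent.

Let $\omega$ be the set of open bonds of $\G$ at $p=p_c$, conditioned to contain a path. Let $\Phi(\omega;y_1,\dots,y_k)$ be its resistance when bond $i$ has resistance $y_i$. For a finite nonnegative random variable $Y$ put
$$
SY=\Phi(\omega;Y_1,\dots,Y_k),
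$$
where the $Y_i$ are copies of $Y$, independent of each other and of $\omega$. Then $R_{n+1}\eqd SR_n$ at $p=p_c$.

For $\theta>1$, a \emph{$\theta$-tail} is a nonincreasing right-continuous function $\Pi:(0,\infty)\to(0,\infty)$ with $\Pi(t/\theta)=m\Pi(t)$. An example is $\Pi(t)=t^{-\gamma}$ with $\theta^\gamma=m$. Convergence to $\Pi$ always means convergence at its continuity points.

\begin{theorem}
There are a number $\rho>m$ and a non-constant random variable $X>0$ with $\E X=1$, both depending only on $\G$, such that the solutions of
$$
SY\eqd\theta Y,\qquad \theta>0,\quad 0<Y<\infty,
$$
are exactly the following.
\begin{enumerate}
\item[(a)] $\theta=\rho$ and $Y\eqd cX$ for some $c>0$.
\item[(b)] $\theta>\rho$ and $Y\eqd Y_\Pi$ for some $\theta$-tail $\Pi$. For every such $\Pi$ there is exactly one solution $Y_\Pi$ with $m^i\,\Pb[Y_\Pi>\theta^it]\to\Pi(t)$ as $i\to\infty$.
\end{enumerate}
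\end{theorem}

Define
$$
\beta=\frac{\ln m}{\ln\rho}\in(0,1),\qquad V(t)=\E[\min(r,t)^\beta].
$$

\begin{theorem}
Let $p=p_c$, with no other assumption on $x_0$, and let $b_n$ denote positive numbers. Arrows between random variables denote convergence in distribution.
\begin{enumerate}
\item[(a)] If $R_n/b_n\to Y$, where $Y$ is finite and not almost surely $0$, then $Y$ is one of the solutions in Theorem 2.
\item[(b)] $R_n/b_n\to Y_\Pi$ if and only if $m^n\Pb[r>b_nt]\to\Pi(t)$.
\item[(c)] $R_n/b_n\to X$ for some sequence $b_n$ if and only if $V$ is slowly varying at infinity. In that case $b_n^\beta\asymp m^nV(b_n)$.
\item[(d)] If $\E r^\beta<\infty$, then $R_n/\rho^n\to cX$, where $c^\beta/\E r^\beta$ lies between two positive constants depending only on $\G$. If $\E r^\beta=\infty$, then $R_n/\rho^n\to\infty$ in probability.
\end{enumerate}
\end{theorem}

Theorems 2 and 3 are proved in section 6. They have the form of the classical theory for sums of IID variables \cite{Fel}: $X$ corresponds to the normal law, the $Y_\Pi$ to the stable and semistable laws, and $\beta$ to the exponent $2$. If $\Pb[r>t]$ varies regularly with index $-\gamma<0$, the limit is $Y_\Pi$ with $\Pi(t)=t^{-\gamma}$ when $\gamma<\beta$, and it is $X$ when $\gamma\ge\beta$. In particular the universal law attracts many distributions with $\E r=\infty$.

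Several earlier works treat the critical point. Schenkel, Wehr and Wittwer \cite{SWW} gave a computer-assisted proof that a nontrivial fixed point exists for one particular hierarchical network. Hambly and Kumagai \cite{HK} asked for the growth rate of the resistance on the diamond lattice. Neroli \cite{N1,N3} proved that this rate exists almost surely when all open bonds have unit resistance, first for the diamond and then for symmetric graphs $\G$, and used it to construct a limiting resistance form. We do not claim the existence of $\rho$ and $X$, or the case of constant $r$, as our contribution. We include a proof because we need these facts in a particular form.

Straley \cite{Str} predicted that power-law tails of $r$ change the conductivity exponent once the tail index falls below a critical value. Machta, Guyer and Moore \cite{MGM} supported this by numerical and renormalization group calculations on a hierarchical model. For linear recursions, the counterpart of Theorem 2 is the work of Durrett and Liggett \cite{DL}. To our knowledge the classification in Theorem 2 and the necessary and sufficient conditions in Theorem 3 are new for every $\G$.

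Below the threshold $\widehat x_n=0$ with probability tending to one. After conditioning, the fluctuations are normal again.

\begin{theorem}
Let $0<p<p_c$ and $\E r^2<\infty$. There are $c>0$ and $\sigma>0$ such that $(R_n-cL^n)/(\sigma L^{n/2})$ converges in distribution to a unit normal variable.
\end{theorem}
The proof is in section 3. We do not treat $\E r^2=\infty$ in this phase.

\section{Comparison of networks}

In this section we introduce a stochastic order that is preserved by every resistor network. We use the standard facts on electrical networks \cite{LP}: Kirchhoff's formula, Rayleigh's monotonicity law, and the principles of Thomson and Dirichlet. We also use that the derivative of the effective resistance with respect to one bond resistance is the square of the unit current in that bond. The letters $c$ and $C$ denote positive constants which may change from line to line.

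For $s>0$ let $F_s(y)=y/(y+s)$, with $F_s(\infty)=1$. We write
$$
Y\preceq Z\quad\mbox{if}\quad \E F_s(Y)\le\E F_s(Z)\ \mbox{ for all }s>0.
$$
This relation follows from stochastic domination and passes to limits in distribution. It is antisymmetric, because the Stieltjes transform determines the law. It is reversed by taking reciprocals. Letting $s\to\infty$ and $s\to0$ shows that $Y\preceq Z$ implies $\E Y\le\E Z$ and $\E Y^{-1}\ge\E Z^{-1}$. By Jensen's inequality,
\begin{equation}\label{jensen}
1/\E Y^{-1}\preceq Y\preceq\E Y .
\end{equation}

\begin{lemma}\label{order}
Let $\Psi$ be the effective resistance of a finite connected network as a function of the bond resistances, or its effective conductance as a function of the bond conductances. Let $(Y_i)$ and $(Z_i)$ be two families of independent, finite, nonnegative variables with $Y_i\preceq Z_i$. Then $\Psi((Y_i))\preceq\Psi((Z_i))$.
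\end{lemma}
Proof: Fix all arguments but one at positive values. By Kirchhoff's formula, $\Psi$ is a ratio of two affine functions of the remaining argument $y$, with nonnegative coefficients. It is also nondecreasing. Therefore
\begin{equation}\label{mobius}
F_s(\Psi)=\kappa+\kappa'F_{s'}(y),\qquad \kappa,\kappa'\ge0,\quad s'>0 .
\end{equation}
For positive variables the lemma follows by replacing $Y_i$ by $Z_i$ one index at a time. In general, add $\epsilon$ to all the variables, which preserves $\preceq$, and let $\epsilon\to0$. \hfill$\Box$

\medskip
In particular $S$ preserves $\preceq$, and so does the addition of an independent variable.

We measure errors in units of $e_b(s)=bs/(b+s)^2$. For $y>0$,
\begin{equation}\label{unit}
F_s(by)\le4y\,e_b(s)\ \ (s\ge b),\qquad 1-F_s(by)\le4y^{-1}e_b(s)\ \ (s\le b).
\end{equation}
Let $X$ be a positive random variable. We have $\frac{d}{db}F_s(by)=e_{by}(s)/b$ and $e_{by}(s)\ge\min(y,1/y)e_b(s)$. Hence, if $b'\le b''$ are within a fixed factor of $b$,
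\begin{equation}\label{gain}
\E F_s(b''X)-\E F_s(b'X)\ge c\,\frac{b''-b'}{b}\,e_b(s)\qquad\mbox{for all }s .
\end{equation}

The next lemma says that rare zeros do little harm. In it, $\Psi$ is one of the functions $f$, $f^*$, or a positive multiple of $\Phi(\omega;\cdot)$, where $f^*(y)=1/f(1/y_1,\dots,1/y_k)$ is the normalized resistance of $\G$. We write $\Psi Y$ for the value of $\Psi$ at independent copies of $Y$.

\begin{lemma}\label{zeros}
Suppose that $\Psi X\eqd X$ and $\E[X+X^{-1}]<\infty$. Let $\Lambda(b,\epsilon)$ be distributed as $bX$ with probability $1-\epsilon$ and equal to $0$ otherwise. There are $C_0$ and $0<\epsilon_0\le1/(2C_0)$ such that for all $\epsilon\le\epsilon_0$, $b>0$ and $n\ge0$,
$$
\Psi^n\Lambda(b,\epsilon)\succeq\Lambda\big((1-C_0\epsilon)b,\,2^{-n}\epsilon\big).
$$
\end{lemma}
Proof: Every path and every cut of $\G$ has at least two bonds. So $\Psi$ is at least a constant times its second smallest argument. It is also at most a constant times its largest argument.

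Start with the inputs $bX_i$ and replace each by $0$ with probability $\epsilon$. When exactly one input is replaced, (\ref{unit}) shows that $F_s(\Psi)$ decreases by at most $C(\max_iX_i+\max_iX_i^{-1})e_b(s)$. Two or more are replaced with probability at most $k^2\epsilon^2$. Thus, for small $\epsilon$,
$$
\E F_s(\Psi\Lambda(b,\epsilon))\ge(1-k^2\epsilon^2)\big(\E F_s(bX)-C\epsilon\,e_b(s)\big).
$$
By (\ref{gain}), $\Psi\Lambda(b,\epsilon)\succeq\Lambda((1-C\epsilon)b,\epsilon/2)$. Iterate this with Lemma \ref{order}. \hfill$\Box$

\section{Proofs of Theorems 1 and 4}

We follow the plan of \cite{WW}: a law of large numbers, a large deviation estimate, linearization, and a lower bound on the variance. The additional ingredients are Lemma \ref{zeros} and a truncation. Call a sequence \emph{negligible} if it is $O(\delta^n)$ for every $\delta>0$. The first lemma is a version of \cite[Theorem 1]{WW}.

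\begin{lemma}\label{linear}
Let $\sum_iw_i^2=1$ and $\max_i|w_i|<1$, for finitely many numbers $w_i$. Let $W_n$ be centered and square integrable, with $W_{n+1}\eqd\sum_iw_iW_{n,i}+z_n$ and $\sum_n\|z_n\|_2<\infty$. Then $W_n$ converges in distribution to a centered normal variable of some variance $\sigma^2\ge0$, and $|\,\|W_n\|_2-\sigma|\le\sum_{j\ge n}\|z_j\|_2$.
\end{lemma}
Proof: The map $W\mapsto\sum_iw_iW_i$ on centered laws preserves the variance and does not increase the quadratic Wasserstein distance. So $W_{n+l}$ is within $\sum_{j\ge n}\|z_j\|_2$ of the $l$-th iterate of this map applied to $W_n$. By Lindeberg's theorem these iterates converge to the centered normal law of variance $\|W_n\|_2^2$. Let $l\to\infty$ and then $n\to\infty$. \hfill$\Box$

\begin{prop}\label{lln}
If $p>p_c$, there is $\bar x\in(0,\infty)$ such that $\Pb[|x_n-\bar x|>\epsilon]$ is negligible for every $\epsilon>0$.
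\end{prop}
Proof: Apply Lemma \ref{zeros} with $X=1$, both to $f$ and to $f^*$. It shows that if $\Pb[x_{n_0}<b]\le\epsilon$ and $\Pb[x_{n_0}>b']\le\epsilon$ for some $n_0$ and some $\epsilon\le\epsilon_0$, then every limit point $Y$ of $x_n$ in $[0,\infty]$ satisfies
\begin{equation}\label{trap}
(1-C_0\epsilon)b\preceq Y\preceq b'/(1-C_0\epsilon).
\end{equation}
Choose $\delta>0$ with $\Pb[x_0>\delta]>p_c>\Pb[x_0>1/\delta]$. With probability tending to one, ${\bf H}_n$ has a path of conductances above $\delta$ and a cut of conductances at most $1/\delta$. Hence (\ref{trap}) holds for some $0<b\le b'<\infty$.

Fix a limit point $Y_0$ and put $Y_{l+1}=fY_l$. All the $Y_l$ are limit points of $x_n$. By Dirichlet's principle $f(u)\le\sum_i\alpha_iu_i$, so $\E Y_l$ decreases to a limit $\bar x$, which is positive and finite by (\ref{trap}). The variable $Y_{l+j}$ is at most a weighted average of independent copies of $Y_l$, with weights at most $(\max_i\alpha_i)^j$. This average tends to $\E Y_l$ in $L^1$ as $j\to\infty$. Therefore $\E(Y_l-\bar x)^+\to0$, and $Y_l\to\bar x$ in $L^1$.

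So for each $\epsilon$ there is $n_0$ with $\Pb[|x_{n_0}-\bar x|>\epsilon]\le\epsilon$. By (\ref{trap}) every limit point equals $\bar x$, that is, $x_n\to\bar x$ in probability.

We now argue as in the large deviation estimate of \cite{WW}. Let $Q$ be the set of $t\in(\bar x,\infty]$ for which $\Pb[x_n\ge t]$ is negligible. It contains $\infty$. Suppose that $t^*=\inf Q>\bar x$. If one argument of $f$ is $t^*$ and the others are $\bar x$, the value is less than $t^*$. For finite $t^*$ this is because $\alpha_i<1$, and for $t^*=\infty$ it is because $L\ge2$.

By continuity there are $x'>\bar x$, $t'\in Q$ and $t\in(\bar x,t^*)$ such that $f<t$ whenever one argument is at most $t'$ and the others are at most $x'$. Since $f$ is at most its largest argument,
$$
\Pb[x_{n+1}\ge t]\le k\,\Pb[x_n\ge t']+k^2\,\Pb[x_n>x']\,\Pb[x_n\ge t].
$$
As $\Pb[x_n>x']\to0$, this gives $t\in Q$, a contradiction.

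The same argument applies to $1/x_n$ and $f^*$. Indeed $f^*(y)\le\sum_i\alpha_iy_i$ by Thomson's principle, $f^*$ is finite when only one argument is infinite, and $\Pb[x_n=0]=1-g^n(p)$ is negligible. \hfill$\Box$

\medskip
\underline{Proof of Theorem 1}: By scaling assume $\bar x=1$. Let $\epsilon$ be small, let $I=[1-\epsilon,1+\epsilon]$, and let $y_n$ be the point of $I$ nearest to $x_n$. Put $c_n=\E y_n$ and $D_n=y_n-c_n$. The function $f$ maps $I^k$ into $I$. So by Proposition \ref{lln}, $y_{n+1}=f(y_{n,1},\dots,y_{n,k})$ outside an event of negligible probability.

By homogeneity, the gradient of $f$ equals $(\alpha_i)$ at every positive point of the diagonal. Taylor's formula at $(c_n,\dots,c_n)$ gives $D_{n+1}=\sum_i\alpha_iD_{n,i}+z_n$, where
\begin{equation}\label{taylor}
|c_{n+1}-c_n|+\|z_n\|_q\le C\|D_n^2\|_q+\mbox{negligible},\qquad q=2,4,
\end{equation}
and $C$ does not depend on $\epsilon$. Since $|D_n|\le2\epsilon$, up to negligible terms we have
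$$
\|D_{n+1}\|_2\le(\lambda+C\epsilon)\|D_n\|_2,\qquad
\|D_{n+1}\|_4\le(\lambda+C\epsilon)\|D_n\|_4+2\|D_n\|_2 .
$$
Hence $\|D_n\|_4=O(\lambda_1^n)$ with $\lambda_1=\lambda+2C\epsilon$. Take $\epsilon$ so small that $\lambda_1^2<\lambda$. By (\ref{taylor}) with $q=2$, both $\|z_n\|_2$ and $c_n-1$ are $O(\lambda_1^{2n})$. Lemma \ref{linear} applies to $D_n/\lambda^n$, so $(x_n-1)/\lambda^n$ has a centered normal limit of variance $\sigma^2$. It also shows that if $\sigma=0$, then $\|D_n\|_2=O(\lambda_1^{2n})$.

To exclude this we use the restricted variance of \cite{WW}. With $x_n'$ an independent copy of $x_n$, let
$$
d_n^2=\E[(x_n-x_n')^2;\ x_n,x_n'\in I]\le2\|D_n\|_2^2 .
$$
For $u,u'\in I^k$, the difference $f(u)-f(u')$ is within $C\epsilon\sum_i|u_i-u_i'|$ of $\sum_i\alpha_i(u_i-u_i')$. Restrict to the event that all $2k$ inputs are in $I$. The cross terms vanish by symmetry, and we get
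$$
d_{n+1}\ge(\lambda-Ck\epsilon)\,\Pb[x_n\in I]^{k-1}d_n .
$$
If some $d_{n_0}>0$, it follows that $d_n\ge c(\lambda-Ck\epsilon)^n$ for large $n$. For small $\epsilon$ this rules out $\sigma=0$.

It remains to find $n_0$. The supports of the $x_n$ increase with $n$, since $f(y,\dots,y)=y$. For large $n$ the support contains a point $y$ interior to $I$ and another point $y'\ne y$. Fix $i$ with $\alpha_i>0$, and let $\phi(t)$ be the value of $f$ with $i$-th argument $t$ and all others $y$. This function is concave and strictly increasing, with $\phi(0)>0$ and $\phi(y)=y$. So the points $\phi^l(y')$ differ from $y$ and converge to $y$. They lie in the support of $x_{n+l}$, and thus $d_{n+l}>0$ for large $l$. \hfill$\Box$

\medskip
\underline{Proof of Theorem 4}: Let $p_n=g^n(p)$, a negligible sequence. The variable $R_{n+1}$ is the resistance of percolation on $\G$ with parameter $p_n$, conditioned to contain a path, with IID resistances distributed as $R_n$. With probability $\pi_n=1-O(p_n)>0$ the open bonds form exactly one shortest path. Since $\|R_n\|_2\le k^n\|r\|_2$, we can write
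$$
R_{n+1}\eqd R_{n,1}+\dots+R_{n,L}+z_n
$$
with $\|z_n\|_2$ negligible. Thus $\E R_n-cL^n$ is negligible for some $c\ge0$, and Lemma \ref{linear} applies to $(R_n-\E R_n)/L^{n/2}$.

Finally, $\E R_{n+1}\ge\pi_nL\,\E R_n$ and ${\bf Var}[R_{n+1}]\ge\pi_nL\,{\bf Var}[R_n]$. Also $\prod_n\pi_n>0$. The variable $R_1$ is not constant, because $\G$ has strictly smaller resistance than any one of its paths. Hence $c>0$ and $\sigma>0$. \hfill$\Box$

\section{The critical recursion}

From now on $p=p_c$. Let $\omega_n$ be the set of open bonds of ${\bf H}_n$, conditioned to contain a path. Then $R_{j+l}$ is the resistance of $\omega_l$ with IID resistances distributed as $R_j$.

A bond of $\omega_n$ is \emph{pivotal} if every open path uses it. The number $N_n$ of pivotal bonds is a Galton--Watson process with bounded offspring. By Russo's formula its offspring mean is $m$. Hence $\E N_n=m^n$ and $\E N_n^2\le Cm^{2n}$.

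Let $y^{(1)}\ge y^{(2)}$ be the two largest of $y_1,\dots,y_k$, with ties broken by index. If the bond carrying $y^{(1)}$ is not pivotal, some open path avoids it. Therefore
\begin{equation}\label{piv}
\sum_{i\ {\rm pivotal}}y_i\le\Phi(\omega;y)\le y^{(1)}\one\{\mbox{its bond is pivotal}\}+ky^{(2)} .
\end{equation}
If $\omega_l$ has no path of resistances below $t$, it has a cut of at most $k^l$ resistances which are at least $t$. This gives the following estimate, of a kind also used in \cite{N3}. For $\delta>0$,
\begin{equation}\label{low}
\Pb[R_j\ge t]\ge\delta\ \Longrightarrow\ \Pb[R_{j+l}<k^{-l}t]\le\frac{g^l((1-\delta)p_c)}{p_c}\le C_\delta e^{-c_\delta2^l}.
\end{equation}
It remains true if the initial resistance has an atom at $0$.

A \emph{$\theta$-trajectory} is a sequence $(Y_j)_{j\in{\bf Z}}$ which is tight in $(0,\infty)$ and satisfies $SY_j\eqd\theta Y_{j+1}$. By (\ref{low}) every trajectory has $\sup_j\E Y_j^{-2}<\infty$. Since $S$ is continuous, limits of shifts of a trajectory are trajectories.

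To include the endpoints $s=0$ and $s=\infty$ among the test functions, let
$$
\widetilde F_s(y)=\frac{(1+s)(y-1)}{y+s},\qquad \widetilde F_0(y)=1-\frac1y,\qquad\widetilde F_\infty(y)=y-1 .
$$
For $0<s<\infty$ this is an increasing affine function of $F_s(y)$. It is jointly continuous on $[0,\infty]\times(0,\infty)$, and $|\widetilde F_s(y)|\le y+1/y$.

\begin{lemma}\label{touch}
The terms of a trajectory are not constant. Let $(Y_j)$ and $(Z_j)$ be $\theta$-trajectories with $Y_j\preceq Z_j$ for all $j$. Suppose that $\E\widetilde F_s(Y_0)=\E\widetilde F_s(Z_0)$ for one $s\in[0,\infty]$, and that $\E Z_{-1}<\infty$ if $s=\infty$. Then $Y_{-1}\eqd Z_{-1}$.
\end{lemma}
Proof: Let $K_j$ be the support of $Y_j$ in $(0,\infty)$. If $y\in K_j$, then $\theta K_{j+1}$ contains $Ly$ and $\Phi(\G;1,\dots,1)y$. Since $\Phi(\G;1,\dots,1)<L$, the ratio $\sup K_j/\inf K_j$ grows at each step by a fixed factor larger than one. The past is infinite, so this ratio is infinite for every $j$. This proves the first claim.

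Fix a bond $i$ with $\alpha_i>0$ and a point $y\in K_{-2}$. Consider $\Phi(\G;\cdot)/\theta$ as a function of its $i$-th argument, the others being $y$. It is strictly increasing, has positive finite limits at $0$ and $\infty$, and maps $K_{-2}$ into $K_{-1}$. Since $K_{-2}$ accumulates at $0$ or $\infty$, the set $K_{-1}$ has an accumulation point in $(0,\infty)$.

Now pass from $\E\widetilde F_s(Y_0)$ to $\E\widetilde F_s(Z_0)$ by replacing the inputs one at a time, beginning with bond $i$. Condition on $\omega$ and the other inputs. As in (\ref{mobius}), $\widetilde F_s(\Phi/\theta)$ is a nondecreasing affine function of some $\widetilde F_{s'}$, $s'\in[0,\infty]$, evaluated at the input being replaced. All terms are integrable, and all conditional increments are nonnegative. Their expectations add up to zero, so each increment vanishes almost surely.

Consider the first replacement, on the event that $\omega=\G$ and the other inputs are close to a given $y\in K_{-1}$. This event has positive probability. On it bond $i$ carries current, so the affine function is strictly increasing. Hence
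$$
\Delta(s'):=\E F_{s'}(Z_{-1})-\E F_{s'}(Y_{-1})=0
$$
almost surely on this event. By Kirchhoff's formula, $s'$ is the resistance between the endpoints of bond $i$ after this bond is removed and the surface sites are joined by a resistance $\theta s$.

Let $s'(y)$ be its value when the other inputs all equal $y$. It is finite, because bond $i$ is not pivotal in $\G$. It is at least $y/k$, because one endpoint of bond $i$ is not a surface site. It is nondecreasing and rational in $y$, and hence strictly increasing. By continuity $\Delta(s'(y))=0$ for all $y\in K_{-1}$. The zeros of the analytic function $\Delta$ thus accumulate in $(0,\infty)$, and $\Delta\equiv0$. \hfill$\Box$

\medskip
The next proof uses best comparison constants, as in Birkhoff's approach to the Perron--Frobenius theorem \cite{Bir}.

\begin{prop}\label{unique}
(a) Let $(Y_j)$ be a $\theta$-trajectory and $(Z_j)$ a $\theta'$-trajectory, both with bounded second moments. Then $\theta=\theta'$, and there is $c>0$ with $Y_j\eqd cZ_j$ for all $j$.

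(b) Let $J>0$ be a function with $\inf_sJ(s/c)/J(s)>1$ for every $c>1$. Let $(Y_j)$ and $(Z_j)$ be $\theta$-trajectories such that $\E F_s(Y_j)/J(s)$ and $\E F_s(Z_j)/J(s)$ tend to $1$ as $s\to\infty$, uniformly in $j$. Then $Y_j\eqd Z_j$ for all $j$.
\end{prop}
Proof: (a) By (\ref{jensen}) there is $K$ with $Y_j\preceq KZ_j$ for all $j$. Applying $S^l$ and comparing means gives $\theta\le\theta'$. By symmetry $\theta=\theta'$.

Let $c_j$ be the least number with $Y_j\preceq c_jZ_j$. By Lemma \ref{order} it is nonincreasing in $j$, so $c=\sup_jc_j=\lim_{j\to-\infty}c_j$ lies in $(0,K]$. Choose $j_l\to-\infty$ such that the trajectories shifted by $j_l$ converge, to $(Y_j')$ and $(Z_j')$. Then $Y_j'\preceq cZ_j'$ for all $j$.

Suppose that $\E\widetilde F_s(Y_0')<\E\widetilde F_s(cZ_0')$ for all $s\in[0,\infty]$. By compactness of $[0,\infty]$ and uniform integrability, there is then $c'<c$ with $Y_{j_l}\preceq c'Z_{j_l}$ for all large $l$. This contradicts the definition of $c$. So equality holds for some $s$, and $Y_{-1}'\eqd cZ_{-1}'$ by Lemma \ref{touch}.

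Exchanging the two trajectories gives a constant $\tilde c$ with $Z_j\preceq\tilde cY_j$ and $Z_{-1}'\eqd\tilde cY_{-1}'$. Thus $c\tilde c=1$, and $Y_j\preceq cZ_j\preceq Y_j$ for all $j$.

(b) For each $c'>1$ there is $s_0(c')$ such that $\E F_s(Y_j)\le\E F_s(c'Z_j)$ for all $j$ and all $s\ge s_0(c')$. For $s\le s_0(2)$, tightness gives $\E[1-F_s(Y_j)]\ge s/C$, while $\E[1-F_s(KZ_j)]\le Cs/K$. Hence $Y_j\preceq KZ_j$ for all $j$ if $K$ is large.

Define $c$, $Y_j'$ and $Z_j'$ as in (a), and suppose $c>1$. Run the compactness argument on the interval $[0,s_0((1+c)/2)]$, where only the negative moments are needed for uniform integrability. It gives $Y_{-1}'\eqd cZ_{-1}'$. But the transforms of $Y_{-1}'$ and $Z_{-1}'$ are both asymptotic to $J$, which is a contradiction. So $Y_j\preceq Z_j$, and the reverse relation holds by symmetry. \hfill$\Box$

\begin{prop}\label{exist}
There are $\rho>m$ and a non-constant $X>0$ with $SX\eqd\rho X$, $\E X=1$ and $\E[X^2+X^{-2}]<\infty$.
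\end{prop}
Proof: Take $r=1$ and put $M_n=\E R_n$. Then $mM_n\le M_{n+1}\le kM_n$. Square the upper bound in (\ref{piv}) and use $(y^{(2)})^2\le\sum_{i<j}y_iy_j$. For each $\delta>0$ this gives
$$
\E R_{n+1}^2\le(1+\delta)m\,\E R_n^2+C_\delta M_n^2 .
$$
Taking $1+\delta<m$, we find $\E R_n^2\le CM_n^2$.

By the Paley--Zygmund inequality, $\Pb[R_n\ge M_n/2]\ge c$. So (\ref{low}) gives $\Pb[R_n<k^{-2l}M_n/2]\le Ce^{-c2^l}$ for $l\le n$. Also $R_n\ge k^{-2n}M_n$ surely. Hence $\E R_n^{-2}\le CM_n^{-2}$.

By (\ref{jensen}), $cM_n\preceq R_n\preceq M_n$. Applying $S^l$ gives $cM_nM_l\le M_{n+l}\le M_nM_l$; for the upper bound see also \cite{GGP}. By Fekete's lemma $M_n\asymp\rho^n$ for some $\rho$.

Along a subsequence of $n$, the variables $R_{n+j}/\rho^{n+j}$ converge to a $\rho$-trajectory $(Y_j)$ with bounded second moments. Apply Proposition \ref{unique}(a) to this trajectory and its shift. It gives $Y_{j+1}\eqd cY_j$, and tightness forces $c=1$. Let $X=Y_0/\E Y_0$.

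The first inequality in (\ref{piv}) is strict when $\omega=\G$, so $\rho=\E\,SX>m$. \hfill$\Box$

\section{Quantile bounds}

In this section we find the size of $R_n$, up to constants depending only on $\G$, for every law of $r$. Let $u_n(t)=\Pb[R_n>t]$ and $u=u_0$. Fix $\eta\in(0,1/4)$ so small that $m(1-k\eta)>1$ and $\eta\,\E N_j^2\le m^{2j}/4$ for all $j$. Define
$$
a_n=\sup\{t:\Pb[R_n\ge t]\ge\eta\},\qquad A_n=a_n/\rho^n .
$$
Thus $\Pb[R_n\ge a_n]\ge\eta\ge u_n(a_n)$.

\begin{lemma}\label{tails}
The sequence $a_n$ is nondecreasing. If $j\le n$ and $u_n(t)\le\eta$, then
\begin{equation}\label{tail1}
m^{n-j}u_j(t)\le u_n(t)(1+Cu_n(t)).
\end{equation}
In particular $u_j(a_n)\le Cm^{j-n}$. For all positive $t,s_0,\dots,s_{n-1}$,
\begin{equation}\label{tail2}
u_n\Big(t+k\sum_{j<n}s_j\Big)\le m^nu(t)+k^2\sum_{j<n}m^{n-1-j}u_j(s_j)^2 .
\end{equation}
\end{lemma}
Proof: Let $\chi(v)=1-\E(1-v)^{N_1}$. It is increasing, and $\chi(v)\ge mv(1-kv)$, so $\chi(\eta)>\eta$. By the lower bound in (\ref{piv}), $u_{j+1}(t)\ge\chi(u_j(t))$, and the same holds for the probabilities $\Pb[R_j\ge t]$. This gives $a_{j+1}\ge a_j$.

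If $u_n(t)\le\eta$, it also gives $u_j(t)\le(m(1-k\eta))^{j-n}u_n(t)$. Multiplying the inequalities $mu_j\le u_{j+1}/(1-ku_j)$ then yields (\ref{tail1}).

The upper bound in (\ref{piv}) gives $u_{j+1}(t+ks)\le mu_j(t)+k^2u_j(s)^2$. Iteration yields (\ref{tail2}). \hfill$\Box$

\begin{lemma}\label{bernoulli}
Give the bonds of $\omega_l$ IID resistances equal to $1$ with probability $\eta$ and to $0$ otherwise. There is $l_0$ such that for $l\ge l_0$ the effective resistance is at least $c\rho^l$ with probability at least $3/4$. Consequently $A_j\le CA_n$ for $j\le n$.
\end{lemma}
Proof: Let $Z_l$ be this resistance, and let $\epsilon=\min(\epsilon_0,1/16)$. By (\ref{low}) there is $l_0$ with $\Pb[Z_{l_0}<k^{-l_0}]\le\epsilon$. Since $X\preceq1$, we have $Z_{l_0}\succeq\Lambda(k^{-l_0},\epsilon)$. Lemma \ref{zeros}, with $\Psi=\Phi/\rho$, gives $Z_l\succeq\Lambda(c\rho^l,\epsilon)$ for $l\ge l_0$. Therefore
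$$
\Pb[Z_l\le s]\le2\,\E[1-F_s(Z_l)]\le2\epsilon+Cs\rho^{-l},
$$
which proves the first claim.

The variable $R_{j+l}$ stochastically dominates $a_jZ_l$, so $a_{j+l}\ge c\rho^la_j$ for $l\ge l_0$. For $l<l_0$ use $a_{j+l}\ge a_j$. \hfill$\Box$

\begin{prop}\label{size}
There is $C$, depending only on $\G$, such that for all $n$
$$
C^{-1}a_n^\beta\le m^nV(a_n)\le Ca_n^\beta .
$$
\end{prop}
Proof of the right inequality: Note that $a_n^\beta/m^n=A_n^\beta$. Fix $n$ and let $F=F_{a_n}$. For $j\le n$, regard $R_n$ as the resistance of $\omega_{n-j}$ with IID resistances $y_B$ distributed as $R_j$. We call the bonds $B$ of $\omega_{n-j}$ blocks. Let $i_B$ be the unit current in $B$, and put
$$
\psi_j(x)=\E\sum_B\big[F'(R_n)\,i_B^2\big]_{y_B=x},
$$
where in the term indexed by $B$ only $y_B$ is replaced by $x$. This term is the derivative of $F(R_n)$ with respect to $y_B$. By (\ref{mobius}), $\psi_j(x)$ is nonincreasing and $x^2\psi_j(x)$ is nondecreasing. Since $R_n=\sum_By_Bi_B^2$,
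\begin{equation}\label{euler}
\E[r\psi_0(r)]=\E[R_nF'(R_n)]\le1/4 .
\end{equation}

We bound $\psi_0$ from below. Keep only those bonds which are pivotal inside their own block of level $j$. The resistance of the block has derivative $1$ with respect to such a bond. When that bond is given resistance $x$, the resistance of the block increases by at most $x$. Hence $\psi_0(x)\ge\E[N_j\psi_j(x+R_j)]$, where $N_j$ and $R_j$ refer to the same block. By the Cauchy--Schwarz inequality and the choice of $\eta$, we have $\E[N_j;R_j\le a_j]\ge m^j/2$. So for $x\le a_j$,
$$
\psi_0(x)\ge\tfrac12m^j\psi_j(2a_j)\ge\tfrac18m^j\psi_j(a_j).
$$
Next,
$$
\psi_j(a_j)\ge\E[\psi_j(R_j);R_j\ge a_j]=\E\Big[F'(R_n)\sum_Bi_B^2\,\one\{y_B\ge a_j\}\Big].
$$
By Thomson's principle, the sum is at least the resistance of $\omega_{n-j}$ with bond resistances $\one\{y_B\ge a_j\}$. If $n-j\ge l_0$, Lemma \ref{bernoulli} shows that this is at least $c\rho^{n-j}$ with probability at least $3/4$. Also $F'(R_n)\ge1/(4a_n)$ with probability at least $3/4$. Altogether,
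\begin{equation}\label{psilow}
\psi_0(x)\ge c\,(m/\rho)^j/A_n\qquad(x\le a_j,\ j\le n-l_0).
\end{equation}

Let $I_0=(0,a_0]$ and $I_j=(a_{j-1},a_j]$, and put
$$
D_j=(m/\rho)^j\,\E[r;r\in I_j],\qquad T_n=\sum_{j\le n}D_j .
$$
By (\ref{euler}) and (\ref{psilow}), the terms of $T_n$ with $j\le n-l_0$ add up to at most $CA_n$. Each of the remaining terms is at most $CA_j\le CA_n$, because $\Pb[r\in I_j]\le Cm^{-j}$. Thus $T_n\le CA_n$ for every $n$.

For $j\ge1$ we have two estimates, the first from $r>a_{j-1}$ and the second from H\"older's inequality:
\begin{align*}
\E[r^\beta;r\in I_j]&\le a_{j-1}^{\beta-1}\,\E[r;r\in I_j]=(\rho/m)A_{j-1}^{\beta-1}D_j\le CT_{j-1}^{\beta-1}D_j,\\
\E[r^\beta;r\in I_j]&\le\E[r;r\in I_j]^\beta\,\Pb[r\in I_j]^{1-\beta}\le CD_j^\beta .
\end{align*}
Use the first when $D_j\le T_{j-1}$ and the second otherwise. In both cases we get $\E[r^\beta;r\in I_j]\le C(T_j^\beta-T_{j-1}^\beta)$. Also $\E[r^\beta;r\in I_0]\le T_0^\beta$. Summing, and adding $a_n^\beta u(a_n)\le CA_n^\beta$, gives $V(a_n)\le CA_n^\beta$.

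\medskip
\noindent Proof of the left inequality: Let $t_j=t_0\rho^j$ and $\epsilon_j=m^ju(t_j)$. We claim that there are $\epsilon_*>0$ and $K\ge1$, depending only on $\G$, such that
\begin{equation}\label{claim}
\sum_{j=0}^n\epsilon_j\le\epsilon_*\ \Longrightarrow\ a_n\le Kt_n .
\end{equation}
This suffices. Indeed
$$
\sum_{j=0}^n\epsilon_j=m^n\,\E\sum_{i=0}^nm^{-i}\one\{r>t_n\rho^{-i}\}\le Cm^nV(t_n)/t_n^\beta ,
$$
and for $t_n=a_n/(2K)$ the hypothesis of (\ref{claim}) must fail.

To prove (\ref{claim}), let $\varphi(v)=v+K_1v^2$ with $K_1=4k^3/(m^2-m)$. For $0\le v\le1/K_1$ we have $\varphi(v)\le2v$ and
$$
m\varphi(v)+k^3\varphi(v)^2\le\varphi(mv).
$$
For small $\epsilon_*$, let $\xi_j\ge0$ be independent of $X$, with
$$
\Pb[\xi_j>t]=v_j(t):=\varphi\big(m^ju(\max(t,t_j))\big),\qquad t\ge0 .
$$
Define $b_0=t_0\,\E X^{-1}$ and $b_{j+1}=\rho b_j(1+K_2\epsilon_j)$. We shall take $K_2$ large and then $\epsilon_*$ small, so that $K_2\epsilon_*\le1/2$. Then $t_j\le b_j\le Ct_j$. We show by induction that
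\begin{equation}\label{super}
R_j\preceq b_jX+\xi_j,\qquad j\le n .
\end{equation}
For $j=0$ this follows from $r\le t_0+r\one\{r>t_0\}$ and $t_0\preceq b_0X$.

For the inductive step write $b=b_j$, $\epsilon=\epsilon_j$, $e=e_b(s)$ and $w=\one\{s\ge b\}$. By (\ref{unit}) and the subadditivity of $F_s$,
\begin{equation}\label{split}
|F_s(by+x)-F_s(by)-wF_s(x)|\le4(y+1/y)\,e\,\one\{x>0\}
\end{equation}
for $y>0$ and $x\ge0$. Let $X_i$ and $\zeta_i$ be independent copies of $X$ and $\xi_j$, and let $U=\Phi(\omega;(bX_i+\zeta_i)_i)$. The event ${\cal A}$ that some $\zeta_i$ is positive has probability at most $2k\epsilon$, and it is independent of $\omega$ and the $X_i$. On ${\cal A}$, choose an open path which avoids the largest $\zeta_i$ whenever possible. This shows that
$$
U\le b\,\Phi(\omega;(X_i)_i)+\one_{\cal A}\Big(kb\max_iX_i+\sum_{i\ {\rm pivotal}}\zeta_i+k\zeta^{(2)}\Big).
$$
Apply (\ref{split}), (\ref{unit}) and subadditivity, and use $\Pb[\zeta^{(2)}>t]\le k^2v_j(t)^2$. We obtain
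$$
\E F_s(U)\le\E F_s(\rho bX)+w\int_0^\infty(mv_j+k^3v_j^2)F_s'\,dt+C\epsilon e .
$$
The function $mv_j+k^3v_j^2$ is at most $v_{j+1}$ on $[t_{j+1},\infty)$, and it is at most $C\epsilon$ everywhere. Also $wF_s(t_{j+1})\le Ce$. Hence
$$
\E F_s(U)\le\E F_s(\rho bX)+w\,\E F_s(\xi_{j+1})+C\epsilon e .
$$
On the other hand, $\Pb[\xi_{j+1}>0]\le2m\epsilon$. So (\ref{split}) and (\ref{gain}) give
$$
\E F_s(b_{j+1}X+\xi_{j+1})\ge\E F_s(\rho bX)+w\,\E F_s(\xi_{j+1})+(cK_2-C)\epsilon e .
$$
The constants $c$ and $C$ do not depend on $K_2$. For large $K_2$ we conclude that $R_{j+1}\preceq U\preceq b_{j+1}X+\xi_{j+1}$, which proves (\ref{super}).

Finally, (\ref{super}) gives $u_n(s)\le2\,\E F_s(R_n)\le2b_n/s+4\epsilon_*$. This is less than $\eta$ for $s=Kt_n$, if $K$ is large and $\epsilon_*$ is small. \hfill$\Box$

\section{Domains of attraction}

In this section we prove Theorems 2 and 3. Call a sequence $b_n$ \emph{regular with ratio $\theta$} if $b_{n+1}/b_n\to\theta<\infty$ and $b_n\asymp a_n$. By Lemma \ref{bernoulli} this forces $\theta\ge\rho$, so $\gamma=\ln m/\ln\theta<1$. Constants may now depend on the law of $r$ and on the sequence $b_n$.

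\begin{lemma}\label{regular}
Let $b_n$ be regular and put $v_n(t)=\Pb[R_n>tb_n]$. Then $R_n/b_n$ is tight in $(0,\infty)$. There is $q>\gamma/2$ such that $v_n(t)\le Ct^{-q}$ and, for all large $t$, all $n$ and all $\delta\in(0,1)$,
\begin{equation}\label{two}
\frac{m^nu(tb_n)}{1+Ct^{-q}}\le v_n(t)\le m^nu((1-\delta)tb_n)+C_\delta t^{-2q}.
\end{equation}
If $m^nu(tb_n)\to0$ for every $t>0$, then $\limsup_nv_n(t)=O(t^{-3})$.
\end{lemma}
Proof: Choose $1<\theta_1<\theta<\theta_2$ and put $q=\ln m/\ln\theta_2$. If $\theta_1$ and $\theta_2$ are close to $\theta$, then $2q>\gamma$ and $\theta_1^{3q/2}>m$. We have $c\theta_1^l\le b_{n+l}/b_n\le C\theta_2^l$.

The bound $u_n(a_{n+l})\le Cm^{-l}$ gives $v_n(t)\le Ct^{-q}$ for all $t>0$. Tightness at $0$ follows from (\ref{low}) with $j=n-l$ and $t=a_{n-l}$. The left side of (\ref{two}) follows from (\ref{tail1}).

Use (\ref{tail2}) with $s_j=c\delta tb_n\theta_1^{-(n-j)/4}$, where $c$ is so small that $k\sum_js_j\le\delta tb_n$. This gives
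\begin{equation}\label{boot}
v_n(t)\le m^nu((1-\delta)tb_n)+k^2\sum_{l=1}^nm^{l-1}v_{n-l}\big(c\delta t\,\theta_1^{3l/4}\big)^2 .
\end{equation}
The sum is dominated by a convergent geometric series times $C_\delta t^{-2q}$. This proves the right side of (\ref{two}).

Under the last hypothesis, take $\delta=1/2$ and let $n\to\infty$ in (\ref{boot}). We see that if $\limsup_nv_n(t)\le Ct^{-q'}$ with $q'\ge q$, then the same holds with $2q'$ in place of $q'$. Repeat this finitely many times. \hfill$\Box$

\begin{prop}\label{suff}
Let $b_n$ be regular with ratio $\theta$, and suppose $m^nu(tb_n)\to\Pi(t)$.

(a) If $\Pi=0$, then $\theta=\rho$ and every limit point of $R_n/b_n$ is a positive multiple of $X$.

(b) If $\Pi$ is a $\theta$-tail, then $R_n/b_n$ converges in distribution, and the limit depends only on $\Pi$.
\end{prop}
Proof: Every subsequence has a further subsequence along which $R_{n+j}/b_{n+j}$ converges for each $j\in{\bf Z}$. The limits form a $\theta$-trajectory $(Y_j)$.

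In case (a), Lemma \ref{regular} shows that the $Y_j$ have bounded second moments. Compare $(Y_j)$ with the constant trajectory $X$ by Proposition \ref{unique}(a).

In case (b), we have $\Pi(t)\asymp t^{-\gamma}$. Pass to the limit in (\ref{two}). For some $\gamma'\in(\gamma,1)$, all $j$ and almost all large $t$,
$$
\Pi(t)-Ct^{-\gamma'}\le\Pb[Y_j>t]\le\Pi((1-\delta)t)+C_\delta t^{-\gamma'} .
$$
Let
$$
J(s)=\int_0^\infty\Pi(t)F_s'(t)\,dt=\int_0^\infty\frac{\Pi(sx)}{(1+x)^2}\,dx .
$$
This function is finite, continuous and strictly decreasing, and $J(s/\theta)=mJ(s)$. Hence $J(s)\asymp s^{-\gamma}$, and $\inf_sJ(s/c)/J(s)>1$ for $c>1$. Also $J((1-\delta)s)/J(s)\to1$ uniformly in $s$ as $\delta\to0$.

Integrate the tail bounds against $F_s'$. For large $s$ and all $j$,
$$
J(s)-Cs^{-\gamma'}\le\E F_s(Y_j)\le J((1-\delta)s)+C_\delta s^{-\gamma'} .
$$
So $\E F_s(Y_j)/J(s)\to1$ uniformly in $j$. By Proposition \ref{unique}(b), all trajectories obtained in this way from the same $\Pi$ coincide, whatever $r$, $b_n$ and the subsequence may be. \hfill$\Box$

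\begin{prop}\label{nec}
Suppose that $R_n/b_n\to Y$, where $Y$ is finite and not almost surely $0$. Then $Y>0$, the sequence $b_n$ is regular with some ratio $\theta$, and $SY\eqd\theta Y$. Moreover $m^nu(tb_n)$ and $m^i\,\Pb[Y>\theta^it]$ converge to the same function $\Pi(t)$. Either $\Pi=0$, or $\Pi$ is a $\theta$-tail and $\theta>\rho$.
\end{prop}
Proof: We have $R_{n+1}/b_n\to SY$ and $R_{n+1}/b_{n+1}\to Y$. Neither limit is almost surely $0$. By convergence of types, $b_{n+1}/b_n\to\theta\in(0,\infty)$ and $SY\eqd\theta Y$. The number $z=\Pb[Y=0]<1$ satisfies $g(p_cz)=p_cz$, so $z=0$. Hence $a_n\asymp b_n$.

Let $\Pi$ be a subsequential limit of the monotone functions $m^nu(tb_n)$, with the value $\infty$ allowed for the moment. Fix $t$ and a large $i$. Apply (\ref{two}) at level $n-i$ and at the point $tb_n/b_{n-i}$, which tends to $\theta^it$. Multiply by $m^i$ and let $n\to\infty$ along the subsequence. For each $\delta$ and all $t$ outside a countable set we get
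$$
\frac{\Pi(t)}{1+C(\theta^it)^{-q}}\le m^i\,\Pb[Y>\theta^it]\le\Pi((1-\delta)t)+C_\delta m^i(\theta^it)^{-2q}.
$$
In particular $\Pi$ is finite. The last term tends to $0$ as $i\to\infty$, because $2q>\gamma$. Letting $i\to\infty$ and then $\delta\to0$ shows that $m^i\,\Pb[Y>\theta^it]\to\Pi(t)$. Thus $\Pi$ does not depend on the subsequence, and its right-continuous version satisfies $\Pi(t/\theta)=m\Pi(t)$. So $\Pi$ is zero or a $\theta$-tail.

We know that $\theta\ge\rho$. If $\theta=\rho$, apply Proposition \ref{size} with $Y$ as the initial resistance. Then $a_n=\rho^na_0$, so $\E Y^\beta<\infty$. Hence $m^i\,\Pb[Y>\rho^it]\to0$, and $\Pi=0$. \hfill$\Box$

\medskip
\underline{Proof of Theorem 2 and of Theorem 3(a),(b)}: Let $\Pi$ be a $\theta$-tail with $\theta>\rho$, and suppose that $m^nu(tb_n)\to\Pi(t)$. We check that $b_n$ is regular.

We have $m^nu(tb_{n+1})\to\Pi(\theta t)$. If $b_{n+1}/b_n\ge\theta'>\theta$ infinitely often, then $\Pi(\theta t)\le\Pi(\theta't)$ for almost all $t$. This is impossible, since $\Pi$ is positive and tends to $0$ at infinity. The case $b_{n+1}/b_n\le\theta'<\theta$ is excluded in the same way. So $b_{n+1}/b_n\to\theta$.

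Since $u(b_n)\asymp m^{-n}$ and $\theta^\beta>m$, summing over the intervals $(b_{j-1},b_j]$ gives $V(t)\asymp t^\beta u(t)$ for large $t$. By Proposition \ref{size}, $m^nu(a_n)\asymp1$. As $\Pi(0+)=\infty$ and $\Pi(\infty)=0$, this forces $a_n\asymp b_n$.

By Proposition \ref{suff}(b), $R_n/b_n$ has a limit depending only on $\Pi$, which we call $Y_\Pi$. Every such $\Pi$ occurs: take $u=\min(1,\Pi)$ and $b_n=\theta^n$. By Proposition \ref{nec}, $SY_\Pi\eqd\theta Y_\Pi$ and $m^i\,\Pb[Y_\Pi>\theta^it]\to\Pi(t)$.

Conversely, suppose that $R_n/b_n\to Y$ as in Theorem 3(a), and let $\Pi$ be given by Proposition \ref{nec}. By Proposition \ref{suff}, either $\Pi=0$ and $Y\eqd cX$, or $\Pi$ is a $\theta$-tail with $\theta>\rho$ and $Y\eqd Y_\Pi$. Since $Y$ determines $\theta$ and $\Pi$, this proves Theorem 3(a) and (b).

Finally, any solution of $SY\eqd\theta Y$ is such a limit, with $r=Y$ and $b_n=\theta^n$. Together with Proposition \ref{exist}, this proves Theorem 2. \hfill$\Box$

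\medskip
\underline{Proof of Theorem 3(c),(d)}: We have
$$
V(2t)-V(t)\le(2^\beta-1)t^\beta u(t),\qquad V(t)-V(t/2)\ge(1-2^{-\beta})t^\beta u(t).
$$
So $V$ is slowly varying if and only if $t^\beta u(t)=o(V(t))$.

Suppose that $V$ is slowly varying. The function $t^\beta/V(t)$ is continuous, nondecreasing and regularly varying with index $\beta$. For $n\ge1$ choose $b_n'$ at which it equals $m^n$. Then $b_{n+1}'/b_n'\to\rho$, and $b_n'\asymp a_n$ by Proposition \ref{size}. Also $m^nu(tb_n')\to0$ for all $t>0$. By Proposition \ref{suff}(a), every limit point of the tight sequence $R_n/b_n'$ is a positive multiple of $X$. Define $b_n$ by $\E F_1(R_n/b_n)=\E F_1(X)$. Then $R_n/b_n\to X$.

Conversely, let $R_n/b_n\to X$. By Proposition \ref{nec}, $b_n$ is regular with ratio $\rho$, and $m^nu(tb_n)\to0$ for all $t>0$. By Proposition \ref{size}, $m^nV(b_n)\asymp b_n^\beta$. Hence $t^\beta u(t)/V(t)\to0$ uniformly for $t\in[b_n,b_{n+1}]$. This proves (c).

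Now let $\E r^\beta<\infty$. Then $V$ is slowly varying, so $R_n/b_n\to X$ for some $b_n$. By Proposition \ref{size}, the limit points of $(b_n/\rho^n)^\beta/\E r^\beta$ lie between two positive constants depending only on $\G$. It remains to show that $b_n/\rho^n$ converges.

Fix $\epsilon\le\epsilon_0$. We claim that $R_n/b_n\succeq\Lambda(1,\epsilon)$ for all large $n$, that is,
$$
\E F_s(R_n/b_n)\ge(1-\epsilon)\,\E F_s(X)\qquad\mbox{for all }s .
$$
The function $s\,\E F_s(X)$ increases to $1$. Choose $s_0$ at which it exceeds $1-\epsilon$. For $s\le s_0$ the claim follows from the uniform convergence of the monotone functions $\E F_s(R_n/b_n)$. For $s\ge s_0$ it follows because $s\,\E F_s(R_n/b_n)$ is increasing in $s$ and exceeds $1-\epsilon$ at $s_0$.

By Lemma \ref{zeros},
$$
R_{n+l}/(\rho^lb_n)\succeq\Lambda(1-C_0\epsilon,\,2^{-l}\epsilon).
$$
Letting $l\to\infty$ gives $\liminf_jb_j/\rho^j\ge(1-C_0\epsilon)b_n/\rho^n$ for all large $n$. Since $\epsilon$ is arbitrary, the limit exists.

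If $\E r^\beta=\infty$, then $A_n^\beta\asymp V(a_n)\to\infty$. By (\ref{low}), $\Pb[R_n<k^{-l}a_{n-l}]$ is small for large $l$, uniformly in $n\ge l$. Hence $R_n/\rho^n\to\infty$ in probability. \hfill$\Box$

\end{document}
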